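# Hole injection beyond the planar limit for nitride-based light-emitting devices

Claude

*Autonomous unpublished manuscript*

*Abstract:* A superlattice hole injector with layers tilted relative to the active region is analysed. We first bound the hole concentration available for vertical transport in every planar injector with local transport, including hot-hole and polarization-graded ones. We then prove that the tilted injector exceeds this bound without a lateral bias. For a 500 nm injector on a c-plane device, the derived lower bounds are $1.7\times10^{18}$ cm$^{-3}$ (AlGaN) and $1.2\times10^{19}$ cm$^{-3}$ (GaN/AlN). These are 3 and 7 times the planar limit, and 70 and 500 times the published hot-hole estimate. The concentration is independent of thickness and falls only inversely with acceptor depth, which is shown to be the best possible dependence. The results are analytical and concern the interior of the injector.

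*Introduction:* The depth of the Mg acceptor restricts the hole current in nitride emitters. Superlattice (SL) doping raises the mean hole concentration through band offsets [1] and polarization fields [2], but it leaves the holes in wells that lie across the current path. Komirenko et al. [3] proposed heating these holes with a lateral field, and estimated about $10^{16}$ cm$^{-3}$ above the barriers at a hole temperature of 450 K. Triodes of this kind were later built [4].

The leading approach is now polarization doping of a graded layer [5], used in deep-ultraviolet lasers [6] and diodes [7]. It needs no acceptors, but it spreads a fixed sheet charge over the layer, so the resistance grows as the square of the thickness. Tunnel junctions [8] improve the contact but still feed a *p*-layer.

Short-period [9] and multidimensional [10] SLs have reached mean concentrations of $8.1\times10^{18}$ and $3.5\times10^{18}$ cm$^{-3}$. A mean concentration, however, only bounds vertical transport from above. Calculations for particular planar SLs find poor vertical transport [11,12], and the measurements on Al-rich SLs in [13,14] gave vertical conductivities below $10^{-4}$ S/cm.

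Injection *along* the wells is also known, in a lateral *p-i-n* structure [15] and into an active layer grown on a semipolar facet [16]. Inclined current paths have been observed in AlGaN grown over macrosteps [17]. We take the use of in-plane conduction from this work. To our knowledge, the two limits and the design criterion derived below are new, as is the proof that a tilted SL passes the planar limit on a c-plane device.

***Proposed approach:*** The injector (Fig. 1) is an SL with equal well and barrier widths $w$ and with Mg in the barriers, as in [3]. Its layers make an angle $\theta$ with the active region, so that each well runs from the contact to the *i*-layer. The barriers still ionize the acceptors, but no hole has to cross them.

```
        (a)                        (b)
 ====== contact ======      ====== contact ======
 ---------------------        / / / / / / / / / /
 ---------------------  L    / / / / / / / / / /
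 ---------------------      / / / / / / / / / / θ
 ...... i-layer ......      ...... i-layer ......
        n-region                   n-region
```

Fig. 1 (a) A planar injector and (b) the tilted injector.

For an injector of thickness $L$ and resistance $R$ per unit area, we define the concentration available for vertical transport by

$$R=L/(e\mu p_{\rm eff}),$$

where the mobility $\mu$ is taken to be the same in all structures.

Competing structures use the same window of Al fractions, $x=x_1+(x_2-x_1)s$ with $0\le s\le1$, and the same limit $N$ on the Mg concentration $N_A$. The band-edge energy of a hole is $U=Ws+e\psi$, where $W$ is the valence band offset across the window and $\psi$ is the electrostatic potential. Holes are the only mobile carriers, and their mass $m$ and the permittivity $\varepsilon$ are uniform. The concentrations of holes $p$ and ionized acceptors $n$ obey

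$$\nabla\cdot\mathbf D=e(p-n),\qquad \mathbf D=-\varepsilon\nabla\psi+\mathbf P,\tag{1}$$

$$n=\frac{N_A}{1+g\exp[(F+E_A-U)/k_BT]}.\tag{2}$$

Here $\mathbf P$ is the polarization, $F$ the hole quasi-Fermi level, $E_A$ the acceptor depth and $g$ its degeneracy. The holes follow Fermi statistics, with effective density of states $N_V$. As in AlGaN, $E_A$ increases with $s$ while $E_A-Ws$ decreases. We write

$$V=E_A(x_2)-W$$

for the smallest value of the latter.

All three results below hold in the local (drift-diffusion) description. The concentration bounds in (ii) and (iii) also hold when the holes obey the Schrödinger equation.

*Parameter estimates:* **(i) The planar limit.** Let the composition and doping be arbitrary functions of the vertical coordinate $z$. Define

$$p_1=\frac{N_V}{g}\,e^{-E_A(x_1)/k_BT},\qquad \delta=\frac{D_z(L)-D_z(0)}{eL}.$$

Then, at any current,

$$p_{\rm eff}\le\frac{\delta}{2}+\sqrt{\frac{\delta^2}{4}+Np_1}.\tag{3}$$

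To prove this, note that the layers are in series, so $1/p_{\rm eff}=\langle1/p\rangle$, where brackets denote a spatial average. Since $p\le N_V\exp[(F-U)/k_BT]$, Eq. (2) gives

$$n\le \frac{Np_1u}{1+p_1u},\qquad u=\frac1p.$$

The right side is concave in $u$. Jensen's inequality therefore gives $\langle n\rangle\le Np_1/(p_1+p_{\rm eff})$. Integration of (1) gives $\langle p\rangle=\delta+\langle n\rangle$. A harmonic mean cannot exceed the arithmetic mean, so

$$p_{\rm eff}\le\langle p\rangle\le\delta+Np_1/p_{\rm eff},$$

which is (3). Compensating donors would only lower $\langle p\rangle$.

For equal fields on the two faces, $\delta\le\Pi_0/eL$, where $\Pi_0$ is the c-axis polarization difference across the window. An undoped linear grade has $p=\Pi_0/eL$, and a uniform doped layer has $p\simeq\sqrt{Np_1}$. Thus (3) is attained in both limiting cases, and no planar profile can do better than the sum of these two values.

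A periodic SL has $\delta=0$. It therefore cannot surpass the bulk limit $\sqrt{Np_1}$ of its own well material, however high its mean concentration. The injector of [3] is covered by evaluating $p_1$ at the hole temperature, which generously lets the acceptors share that temperature.

**(ii) The tilted injector.** Let $\Pi\ge0$ be the step in the normal polarization at an SL interface, let the barriers contain Mg at concentration $N$, and put $N_2=mk_BT/\pi\hbar^2$. Choose lengths $b,t\le w$ and a sheet density $Q_0$ with $\varphi=Q_0/Nt<1$. Suppose that

$$M\equiv V+\frac{\pi^2\hbar^2}{2mb^2}+k_BT\ln\!\left[\frac{g\varphi}{1-\varphi}\left(e^{Q_0/N_2}-1\right)\right]+\frac{e}{2\varepsilon}\left[eQ_0w-\Pi\Big(w-t-\frac b2\Big)\right]\le0.\tag{4}$$

Then every periodic self-consistent solution has at least $Q_0$ holes per unit area in each period, and

$$p_{\rm eff}\ge\frac{Q_0}{2w}\sin^2\theta.\tag{5}$$

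For the proof, let $\xi$ run across the layers, with the well at $0<\xi<w$ and the barrier at $w<\xi<2w$. Orient $\xi$ so that the bound charge is $-\Pi$ at $\xi=0$ and $+\Pi$ at $\xi=w$. By neutrality, holes and ionized acceptors have the same sheet density $Q$ per period. Assume that $Q<Q_0$.

*Acceptors.* The slab $w<\xi<w+t$ contains $Q_0/\varphi$ acceptors, so at some point $\xi_A$ in it the ionized fraction is below $\varphi$. By (2),

$$e\psi(\xi_A)-F<V+k_BT\ln\frac{g\varphi}{1-\varphi}.\tag{6}$$

*Potential.* The bound charges produce the potential $\Pi\xi/2\varepsilon$ in the well and $\Pi(2w-\xi)/2\varepsilon$ in the barrier. The remaining charge is a superposition of pairs of opposite sheets, of total strength $eQ$. A unit pair separated by $r$ produces a periodic triangular potential of height $r(2w-r)/2w\varepsilon\le w/2\varepsilon$. Hence, whatever the distribution of holes and acceptors, in the well

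$$U(\xi)\le e\psi(\xi_A)+\frac{e}{2\varepsilon}\left[eQ_0w-\Pi(w-t-\xi)\right].\tag{7}$$

*Holes.* Take the trial function $\sin(\pi\xi/b)$ on $0<\xi<b$, and zero in the rest of the period. It is admissible at every Bloch wave number and has mean position $b/2$. The whole lowest miniband therefore lies at or below

$$E=\frac{\pi^2\hbar^2}{2mb^2}+e\psi(\xi_A)+\frac{e}{2\varepsilon}\left[eQ_0w-\Pi\Big(w-t-\frac b2\Big)\right].$$

Counting only this miniband gives

$$Q\ge N_2\ln\!\left[1+e^{(F-E)/k_BT}\right].\tag{8}$$

In the local description, $p$ is a convex decreasing function of $U$. There (8) follows by applying Jensen's inequality to (7) on $0<\xi<b$ and keeping only the states with $|k_\xi|<\pi/b$.

Equations (4) and (6) give $F-E>k_BT\ln(e^{Q_0/N_2}-1)$. Then (8) gives $Q>Q_0$, a contradiction. Hence $Q\ge Q_0$.

Each period is a channel of sheet conductance $e\mu Q$ and length $L/\sin\theta$. There are $\sin\theta/2w$ channels per unit length of the active layer, and conduction between them can only lower the resistance. This proves (5).

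For $\Pi>0$, a closed form follows from the choice $Q_0=\Pi/2e$ and $\varphi=4/5$. Put

$$B=V+\frac{\pi^2\hbar^2}{2mb^2}+k_BT\ln\!\left[4g\left(e^{Q_0/N_2}-1\right)\right]+\frac{e\Pi}{2\varepsilon}\Big(t+\frac b2\Big).$$

The width $w=4\varepsilon B/e\Pi$ makes $M=0$. Provided that $w\ge b,t$,

$$p_{\rm eff}\ge\frac{\Pi^2\sin^2\theta}{16\,\varepsilon B}.\tag{9}$$

The planar limit (3) tends to zero as $L$ and $E_A$ grow, like $1/L$ and $\exp(-E_A/2k_BT)$. In contrast, (9) does not contain $L$ and decreases only as $1/E_A$.

**(iii) A limit for all periodic structures.** Consider any periodic pattern of composition and doping, in one, two or three dimensions, in equilibrium. Suppose that $|\mathbf P-\mathbf P_c|\le\Pi_0/2$ for some constant vector $\mathbf P_c$. Then the mean hole concentration $\bar p$, which bounds $p_{\rm eff}$ in every direction, satisfies

$$\bar p\left[V+k_BT\ln\frac{g\,\bar p^{\,2}}{N_V(N-\bar p)}\right]\le\frac{\Pi_0^2}{16\varepsilon}.\tag{10}$$

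To see this, multiply (1) by $\psi$, average over a cell and integrate by parts. Since $\langle\nabla\psi\rangle=0$, completing the square gives

$$\langle(n-p)e\psi\rangle=\left\langle(\mathbf P-\mathbf P_c)\cdot\nabla\psi-\varepsilon|\nabla\psi|^2\right\rangle\le\frac{\Pi_0^2}{16\varepsilon}.\tag{11}$$

From (2), $e\psi-F\ge V+k_BT\ln[gn/(N-n)]$ wherever $n>0$. The function $n\ln[n/(N-n)]$ is convex and $\langle n\rangle=\bar p$, so

$$\langle n(e\psi-F)\rangle\ge\bar p\left[V+k_BT\ln\frac{g\bar p}{N-\bar p}\right].\tag{12}$$

For the holes, we have

$$\langle p(e\psi-F)\rangle\le\langle p(U-F)\rangle\le-k_BT\,\bar p\ln(\bar p/N_V).\tag{13}$$

In the local description, the last step follows from $U-F\le-k_BT\ln(p/N_V)$ and the convexity of $p\ln p$.

In the quantum description, let $K$ be the kinetic energy and $\rho$ the one-particle density matrix. Then $K+U-F=-k_BT\ln[\rho/(1-\rho)]\le-k_BT\ln\rho$. Klein's inequality states that ${\rm Tr}\,\rho\ln\rho\ge{\rm Tr}\,\rho\ln\rho_0$ when the two traces are equal. Applying it per unit volume, with $\rho_0=(\bar p/N_V)e^{-K/k_BT}$, again gives (13).

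Subtracting (13) from (12) and using (11) proves (10).

Now let $V\to\infty$ with the other parameters fixed. Then (10) gives $\bar p\le[1+o(1)]\,\Pi_0^2/16\varepsilon V$, while $B/V\to1$ in (9). For a nonpolar active region, c-plane layers have $\theta=90^\circ$ and $\Pi=\Pi_0$. The two bounds then agree asymptotically, so the constant 16 is sharp. For a c-plane active region with $\mathbf P$ along the c-axis, $\Pi=\Pi_0\cos\theta$. The best tilt is then 45°, and it comes asymptotically within a factor of four of any periodic pattern.

**(iv) Numerical examples.** We take $T=300$ K, $\varepsilon=9\varepsilon_0$, $m=1.5m_0$, $g=4$ and $N=5\times10^{19}$ cm$^{-3}$. These give $N_V=4.6\times10^{19}$ cm$^{-3}$ and $N_2=1.62\times10^{13}$ cm$^{-2}$. With $\Delta x=x_2-x_1$, the remaining inputs are:

- $E_A=(0.17+0.35x)$ eV, interpolating the values in [12].
- $W=0.7\Delta x$ eV. The value 0.85 eV used in [12] would favour the tilted injector further.
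- $\Pi_0/e=5.5\times10^{13}\Delta x$ cm$^{-2}$ [18], of which $3.5\times10^{13}\Delta x$ cm$^{-2}$ is spontaneous [19].

The piezoelectric step vanishes for interfaces inclined at about 45° and at 90° to the c-plane [20], so only the spontaneous part is used at these angles.

Table 1 lists designs satisfying (4). Each entry can be checked by hand, using $\pi^2\hbar^2/2m=250.7$ meV nm$^2$ and $e^2/2\varepsilon=10.05$ meV per nm per $10^{12}$ cm$^{-2}$. Table 2 compares these designs with the two limits.

Table 1 Designs. Lengths are in nm, sheet densities in $10^{12}$ cm$^{-2}$ and energies in meV.

| | $x_1$–$x_2$ | Active plane | $\theta$ | $V$ | $\Pi/e$ | $w$ | $Q_0$ | $t$ | $b$ | $M$ |
|---|---|---|---|---|---|---|---|---|---|---|
| A | 0–1 | c | 90° | −180 | 0 | 2.0 | 5.0 | 2.0 | 2.0 | −7 |
| B | 0.4–0.9 | c | 45° | 135 | 12.37 | 7.2 | 5.0 | 1.25 | 2.0 | −11 |
| C | 0.7–1 | c | 45° | 310 | 7.42 | 14.0 | 3.5 | 1.0 | 2.4 | −13 |
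| D | 0–0.2 | c | 45° | 100 | 4.95 | 8.0 | 2.0 | 0.8 | 2.7 | −12 |
| E | 0–0.2 | nonpolar | 90° | 100 | 11.0 | 6.9 | 4.5 | 1.2 | 2.1 | −10 |
| F | 0.4–0.9 | nonpolar | 90° | 135 | 27.5 | 5.7 | 8.5 | 2.0 | 1.5 | −11 |

Table 2 Bounds on $p_{\rm eff}$ in $10^{18}$ cm$^{-3}$ for $L=500$ nm. The planar competitor always has the full c-plane value $\delta=\Pi_0/eL$.

| | Tilted, at least (5) | Planar, at most (3) | Planar with 450 K holes, at most (3) | Any periodic pattern, at most (10) |
|---|---|---|---|---|
| A | 12.5 | 1.6 | 4.2 | 50 |
| B | 1.7 | 0.56 | 0.93 | 44 |
| C | 0.62 | 0.33 | 0.39 | 13 |
| D | 0.62 | 1.0 | 3.7 | 17 |
| E | 3.2 | 1.0 | 3.7 | 17 |
| F | 7.4 | 0.56 | 0.93 | 44 |

Designs A, B and C keep the c-plane active region. They exceed the planar limit by factors of at least 7, 3 and 1.8, and they also exceed the limit for heated planar injectors. They pass the 300 K limit once $L$ is above about 45, 160 and 270 nm, respectively. The gain matters mainly for thick laser claddings, because thin graded layers add little to the resistance of a diode [7]. Designs E and F use the known idea of edge injection [15,16]. For them, the new information is the guaranteed concentration, which lies within a factor of six of (10).

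The example of [3] has $1.15\times10^{16}$ cm$^{-3}$ holes in barriers that fill half of each period, so its $p_{\rm eff}$ is below $2.3\times10^{16}$ cm$^{-3}$. With the energy relaxation time assumed there, heating costs about 10 kW/cm$^2$ at $L=500$ nm. Design D uses the same alloys and gives over 25 times this concentration with no heating, although its bound lies below the planar limit for that narrow window. Designs B and A give over 70 and 500 times as much.

The comparison has four limitations.

1. Miniband tunnelling and impurity-band conduction lie outside (3), and we claim no proof of superiority over the samples of [9,10]. As a rough guide, the planar GaN/AlN SL calculated in [12] has $\bar p=6.45\times10^{18}$ cm$^{-3}$ and a 12 meV miniband at a 1 nm period. This implies a vertical mass near $12m_0$ and $p_{\rm eff}\sim10^{18}$ cm$^{-3}$, an order of magnitude below design A.
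2. The junctions at the two faces are omitted for all structures. When $\Pi>0$, the mean SL potential lies above that of the channels, which can create a barrier at the *i*-layer that needs separate design.
3. Mobility differences, mass anisotropy and Mg self-compensation would change the numerical ratios.
4. Tilted SLs have been grown in GaAs/AlAs by fractional-monolayer epitaxy [21], but we know of no nitride realization with the required contrast.

*Conclusion:* With local transport, no planar profile supplies more holes to the vertical current than the sum of what a linear grade and a uniformly doped layer provide. Tilting the SL removes this restriction without a third terminal. The resulting concentration is independent of thickness and has the best possible dependence on acceptor depth. For c-plane claddings with a wide composition window, it is several times the planar limit and about two orders of magnitude or more above the hot-hole estimate.

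**References**

1 SCHUBERT, E. F., GRIESHABER, W., and GOEPFERT, I. D.: 'Enhancement of deep acceptor activation in semiconductors by superlattice doping', Appl. Phys. Lett., 1996, 69, p. 3737

2 KOZODOY, P., et al.: 'Polarization-enhanced Mg doping of AlGaN/GaN superlattices', Appl. Phys. Lett., 1999, 75, p. 2444

3 KOMIRENKO, S. M., KIM, K. W., KOCHELAP, V. A., and ZAVADA, J. M.: 'Enhancement of hole injection for nitride-based light-emitting devices', arXiv:cond-mat/0203577, 2002

4 HWANG, S., et al.: 'Promotion of hole injection enabled by GaInN/GaN light-emitting triodes and its effect on the efficiency droop', Appl. Phys. Lett., 2011, 99, 181115

5 SIMON, J., PROTASENKO, V., LIAN, C., XING, H., and JENA, D.: 'Polarization-induced hole doping in wide-band-gap uniaxial semiconductor heterostructures', Science, 2010, 327, p. 60

6 ZHANG, Z., et al.: 'A 271.8 nm deep-ultraviolet laser diode for room temperature operation', Appl. Phys. Express, 2019, 12, 124003

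7 GRIGOLETTO, M., et al.: 'Low resistance distributed polarization doped p-AlGaN layer for 265 nm LEDs operating at very high current densities', Semicond. Sci. Technol., 2026, 41, 025019

8 ZHANG, Y., et al.: 'Interband tunneling for hole injection in III-nitride ultraviolet emitters', Appl. Phys. Lett., 2015, 106, 141103

9 WANG, J., et al.: 'Sub-nanometer ultrathin epitaxy of AlGaN and its application in efficient doping', Light Sci. Appl., 2022, 11, 71

10 ZHENG, T. C., et al.: 'Improved p-type conductivity in Al-rich AlGaN using multidimensional Mg-doped superlattices', Sci. Rep., 2016, 6, 21897

11 DUBOZ, J.-Y.: 'GaN/AlGaN superlattices for p contacts in LEDs', Semicond. Sci. Technol., 2014, 29, 035017

12 BAI, M., and RORISON, J.: 'A modelling study of hole transport in GaN/AlGaN superlattices', arXiv:2309.09020, 2023

13 CHENG, B., et al.: 'Enhanced vertical and lateral hole transport in high aluminum-containing AlGaN for deep-UV light emitters', Appl. Phys. Lett., 2013, 102, 231106

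14 MUHIN, A., et al.: 'Vertical conductivity and Poole-Frenkel-ionization of Mg acceptors in AlGaN short-period superlattices with high Al mole fraction', Appl. Phys. Lett., 2020, 117, 252101

15 KOMIRENKO, S. M., et al.: 'Laterally-doped heterostructures for III-N lasing devices', arXiv:cond-mat/0203578, 2002

16 SANDIA NATIONAL LABORATORIES: 'Laterally injected light-emitting diode and laser diode', US patent

17 KOJIMA, K., et al.: 'Carrier localization structure combined with current micropaths in AlGaN quantum wells grown on an AlN template with macrosteps', Appl. Phys. Lett., 2019, 114, 011102

18 CHAUDHURI, R., et al.: 'A polarization-induced 2D hole gas in undoped gallium nitride quantum wells', Science, 2019, 365, p. 1454

19 BERNARDINI, F., FIORENTINI, V., and VANDERBILT, D.: 'Accurate calculation of polarization-related quantities in semiconductors', Phys. Rev. B, 2001, 63, 193201

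20 ROMANOV, A. E., BAKER, T. J., NAKAMURA, S., and SPECK, J. S.: 'Strain-induced polarization in wurtzite III-nitride semipolar layers', J. Appl. Phys., 2006, 100, 023522

21 GAINES, J. M., et al.: 'Molecular-beam epitaxy growth of tilted GaAs/AlAs superlattices by deposition of fractional monolayers on vicinal (001) substrates', J. Vac. Sci. Technol. B, 1988, 6, p. 1378
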